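\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\sol}{\mathrm{Sol}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title[Short proofs of half-space theorems]{Short proofs of the half-space theorems \\ in $\nil$ and $\sol$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daniel, Meeks and Rosenberg proved half-space theorems for properly immersed minimal surfaces with respect to the entire minimal graphs of $\nil$ and the special planes of $\sol$. We give short proofs of both theorems, in which no Plateau or Dirichlet problem is solved and no curvature or gradient estimate is used. In $\sol$ we apply the second derivative test to an explicit function. In $\nil$ we form the lower envelope of a family of translates of the surface and integrate by parts against a logarithmic cutoff.
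\end{abstract}

\maketitle

\section{Introduction}

By the \emph{half-space theorem} of Hoffman and Meeks \cite{HM}, planes are the only properly immersed minimal surfaces of $\R^3$ contained in a half-space. Analogous statements are known in several other homogeneous $3$-manifolds. We are concerned here with the Heisenberg group $\nil$ and the group $\sol$, whose metrics are recalled in Sections \ref{sec:nil} and \ref{sec:sol}.

The group $\nil$ fibers over $\R^2$. A \emph{vertical plane} is the preimage of a line, an \emph{entire graph} is the image of a smooth section, and a \emph{vertical translation} moves all points by the same amount along the fibers. Daniel and Hauswirth obtained the following result by constructing horizontal catenoids.

\begin{thm}[\cite{dh}] \label{thm:vertical}
In $\nil$, the only properly immersed minimal surfaces on one side of a vertical plane are the vertical planes parallel to it.
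\end{thm}

Daniel, Meeks and Rosenberg then treated entire minimal graphs in $\nil$, and the \emph{special planes} of $\sol$, which are the level sets of the coordinate $s$ of Section \ref{sec:sol}.

\begin{thm}[{\cite[Theorem 1.4]{dmr}}] \label{thm:nil}
In $\nil$, the only properly immersed minimal surfaces on one side of an entire minimal graph $\cG$ are the vertical translates of $\cG$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{dmr}}] \label{thm:sol}
In $\sol$, the only properly immersed minimal surfaces on one side of a special plane are special planes.
\end{thm}

Their barriers are least area annuli. To construct them and pass to the limit, they use the Douglas criterion, the Meeks--Yau embeddedness theorem and curvature estimates for stable surfaces. The limit is controlled through its conformal type in $\sol$, and through a nodal domain argument and a theorem of Collin--Krust type \cite{ck,lr} in $\nil$.

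Theorems \ref{thm:vertical} and \ref{thm:sol} were extended to other Lie groups in \cite{dmr2}. They also follow from a general theorem of Mazet \cite{mazet}, which relies on the construction of stable surfaces and does not cover Theorem \ref{thm:nil}, since $\cG$ need not be parabolic. The related half-space theorems of \cite{rss,mazet2,cmmr} use barriers obtained by solving Dirichlet problems. Two works which avoid such constructions are the closest to ours. Alex \cite{alex} gave a simple proof of Theorem \ref{thm:vertical} with explicit barriers that are not minimal, an idea he attributes to Bergner and to Sa Earp and Toubiana. Colding and Minicozzi \cite{cm} reproved the Euclidean theorem by showing that the square root of the distance to the surface is superharmonic on the boundary plane.

The purpose of this note is to give elementary proofs of Theorems \ref{thm:nil} and \ref{thm:sol}. Besides standard calculus and integration theory, we need only the maximum principle and Alexandrov's theorem that concave functions are twice differentiable almost everywhere. The two arguments, for a surface $\cS$ contradicting the conclusion, are as follows.
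\begin{enumerate}
\item In $\sol$, let $\rho$ be the distance to the $s$-axis measured within each special plane. For small $\varepsilon$ and $\delta$, the function $s-\varepsilon\rho^{-\delta}$ has a local minimum on $\cS$, but its Laplacian is negative there. This is an explicit barrier argument in the spirit of \cite{alex}, and it gives Theorem \ref{thm:vertical} at no extra cost.
\item In $\nil$, we translate a large compact piece of $\cS$ horizontally by every vector $a$, raise it by $k|a|^2$, and take the lower envelope of these translates. However many sheets or folds $\cS$ has, the envelope is a locally Lipschitz graph, and it is a supersolution of the minimal graph equation where it is close to $\cG$. A logarithmic cutoff on the base $\R^2$ shows that its truncated height above $\cG$ is almost constant, which is impossible.
\end{enumerate}
The envelope is a version of the infimal convolution used for viscosity solutions (see \cite{jls}), and we pass from the pointwise to the weak inequality as Julin and Juutinen do in \cite{jj}. The cutoff estimate rests on the same monotonicity inequality as the theorem of Collin and Krust \cite{ck}. As in \cite{cm}, the supersolution is made from $\cS$ itself. Making it with isometries, instead of the distance function, is what allows us to ignore both the curvature of $\nil$ and the geometry of $\cG$ at infinity.

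Surfaces in the theorems are connected and without boundary. Functions and subsets of the ambient space are pulled back to $\cS$ without change of notation. We use the \emph{maximum principle} in its usual form: if a properly immersed minimal surface lies on one side of a properly embedded one and meets it, then the two coincide.

Section \ref{sec:solhalfspace} treats $\sol$ and Section \ref{sec:nilhalfspace} treats $\nil$; the proof of Theorem \ref{thm:nil} does not depend on Section \ref{sec:solhalfspace}. The Appendix justifies an integration by parts.

\section{The half-space theorem in $\sol$} \label{sec:solhalfspace}

\subsection{The group $\sol$} \label{sec:sol}

Our model for $\sol$ is $\R^3$ with the metric
$$e^{2s}\rmd x_1^2+e^{-2s}\rmd x_2^2+\rmd s^2.$$
The maps sending $(x_1,x_2,s)$ to $(e^{-c}x_1,e^cx_2,s+c)$ and to $(x_2,x_1,-s)$ are isometries which permute the special planes. In the coordinates $(w,s)$, where $w=(e^sx_1,e^{-s}x_2)$, an orthonormal frame is
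\begin{equation} \label{frame}
E_1=\frac\partial{\partial w_1},\quad
E_2=\frac\partial{\partial w_2},\quad
E_3=\frac\partial{\partial s}+\sum_{j=1}^2(Aw)_j\frac\partial{\partial w_j},
\end{equation}
with $A=\mathrm{diag}(1,-1)$. We will only use that $A$ is a constant matrix with
\begin{equation} \label{matrix}
\tr A=0,\qquad |Aw|\leqslant|w|\quad\text{for all }w\in\R^2.
\end{equation}

We have $[E_1,E_2]=0$ and $[E_i,E_3]=A_{1i}E_1+A_{2i}E_2$ for $i=1,2$. By the Koszul formula, the Riemannian connection $\widehat\nabla$ has constant coefficients in this frame, and
\begin{equation} \label{connection}
\widehat\nabla_{E_1}E_1+\widehat\nabla_{E_2}E_2=-(\tr A)E_3=0.
\end{equation}
We set $\rho:=|w|$ and $\ell:=\log\rho$. The ambient gradients of $s$ and $\ell$ are
\begin{equation} \label{gradients}
\widehat\nabla s=E_3,\qquad
\widehat\nabla\ell=\frac{w_1E_1+w_2E_2+(w\cdot Aw)E_3}{\rho^2}.
\end{equation}
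The symbols $\nabla$ and $\Delta$ denote the gradient and Laplacian on a surface.

\subsection{Proof of Theorem \ref{thm:sol}} \label{sec:proofsol}

\begin{lemma} \label{laplacians}
There is a constant $C\geqslant1$ such that, at any point of a minimal surface where $\rho\geqslant1$, setting $\tau:=|\nabla s|$,
$$|\Delta s|\leqslant C\tau^2,\qquad|\Delta\ell|\leqslant C\left(\tau^2+\frac\tau\rho\right).$$
\end{lemma}

The first inequality is essentially the computation of \cite[Lemma 2.1]{dmr}. We prove both at once.

\begin{proof}
Let $f$ be $s$ or $\ell$, and let $f_{ij}=E_iE_jf-(\widehat\nabla_{E_i}E_j)f$ be its ambient Hessian. Since $f$ is harmonic in $w$, \eqref{connection} gives $f_{11}+f_{22}=0$. If $\sum N_iE_i$ is a unit normal, then $\tau^2=1-N_3^2=N_1^2+N_2^2$. By minimality, $\Delta f$ is the trace of the Hessian on the tangent plane, so
$$\Delta f=\tau^2f_{33}-\sum_{i,j\leqslant2}N_iN_jf_{ij}-2N_3\sum_{i\leqslant2}N_if_{i3}.$$
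It is therefore enough to check that all the $f_{ij}$ are bounded on $\{\rho\geqslant1\}$, and that $s_{i3}=0$ and $\ell_{i3}=O(1/\rho)$ for $i=1,2$.

Since $|E_3|=1$, the field $\widehat\nabla_{E_i}E_3$ is a combination of $E_1$ and $E_2$. Hence $s_{i3}=0$, and all the $s_{ij}$ are constant. By \eqref{gradients}, $E_1\ell$, $E_2\ell$ and $E_3\ell$ are smooth homogeneous functions of $w\neq0$, of degrees $-1$, $-1$ and $0$. The fields $E_1$ and $E_2$ lower the degree by one and $E_3$ preserves it. So each $\ell_{ij}$ is a sum of terms of nonpositive degree, and $\ell_{13}$ and $\ell_{23}$ have degree $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
Let $\cS$ be the surface. After an isometry, $\inf_\cS s=0$. If this infimum is attained, then $\cS=\{s=0\}$ by the maximum principle. Suppose that it is not.

By properness, there is $\varepsilon\in(0,\frac1{5C})$ such that $s>\varepsilon$ on $\cS\cap\{\rho\leqslant1\}$. Choose $p_0\in\cS$ with $s(p_0)<\varepsilon$, and then $\delta\in(0,1)$ so small that
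$$\Phi:=s-\varepsilon\rho^{-\delta}$$
is negative at $p_0$. The functions $s$ and $\rho$ are bounded on the set $\cS\cap\{\rho\geqslant1,\ \Phi\leqslant\Phi(p_0)\}$, so this set is compact, and it does not meet $\{\rho=1\}$. Hence $\Phi|_\cS$ has a local minimum at a point where $\rho>1$.

We compute at this point, with $\mu:=\varepsilon\delta\rho^{-\delta}<\varepsilon\delta<1$. The vector $\widehat\nabla\Phi=E_3+\mu\widehat\nabla\ell$ is normal to $\cS$. By \eqref{gradients}, its length is at most $3$ and its component orthogonal to $E_3$ has length $\mu/\rho$. Therefore
$$0<\frac\mu\rho\leqslant3\tau.$$
Also $\mu|\nabla\ell|=\tau$, because $\nabla\Phi=0$. Lemma \ref{laplacians} now gives
$$\Delta\Phi=\Delta s+\mu\Delta\ell-\delta\mu|\nabla\ell|^2
\leqslant5C\tau^2-\frac\delta\mu\tau^2
\leqslant\left(5C-\frac1\varepsilon\right)\tau^2<0,$$
which cannot hold at a local minimum.
\end{proof}

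\section{The half-space theorems in $\nil$} \label{sec:nilhalfspace}

\subsection{The group $\nil$} \label{sec:nil}

We write points of $\nil$ as $(x,z)\in\R^2\times\R$. The metric is
$$|\rmd x|^2+(\rmd z+Z(x)\cdot\rmd x)^2,\qquad Z(x):=\tfrac12(x_2,-x_1),$$
the fibration is $(x,z)\mapsto x$, and an orthonormal frame is
$$X_1=\frac\partial{\partial x_1}-\frac{x_2}2\frac\partial{\partial z},\quad
X_2=\frac\partial{\partial x_2}+\frac{x_1}2\frac\partial{\partial z},\quad
\xi=\frac\partial{\partial z}.$$
The linear map $Z$ is skew-symmetric. It follows that the translations
\begin{equation} \label{translations}
(x,z)\mapsto(x+a,\ z+a\cdot Z(x)+c),\qquad a\in\R^2,\ c\in\R,
\end{equation}
are isometries; the vertical ones are those with $a=0$. Rotations about the $z$-axis are also isometries, and so is $(x_1,x_2,z)\mapsto(-x_1,x_2,-z)$.

Let $D$ denote Euclidean differentiation on $\R^2$, and set
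$$Gf:=Df+Z,\qquad T(p):=\frac p{\sqrt{1+|p|^2}}.$$
The vector with components $(-Gf,1)$ in the frame $(X_1,X_2,\xi)$ is normal to the graph $z=f(x)$, and this graph is minimal if and only if
\begin{equation} \label{mse}
\cM f:=\Div T(Gf)=\tr\big(DT(Gf)\,D^2f\big)
\end{equation}
vanishes. The two expressions agree because $DT$ is symmetric and $DZ$ is skew-symmetric. The eigenvalues of $DT(p)$ are $(1+|p|^2)^{-1/2}$ and $(1+|p|^2)^{-3/2}$, so
\begin{equation} \label{ellipticity}
(1+|p|)^{-3}I\leqslant DT(p)\leqslant I.
\end{equation}

\subsection{Proof of Theorem \ref{thm:vertical}}

After an isometry, the given plane is a level set of $x_1$ and the infimum of $x_1$ on the surface is $0$. In the coordinates $s=x_1$, $w=(x_2,z-\frac12x_1x_2)$, the frame $(X_2,\xi,X_1)$ has the form \eqref{frame} with $Aw=(0,-w_1)$. This matrix satisfies \eqref{matrix}, so Section \ref{sec:proofsol} applies without change. \qed

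\subsection{Proof of Theorem \ref{thm:nil}}

The first lemma is a standard form of the monotonicity of $T$. The second one turns a piece of any minimal surface into a weak supersolution.

\begin{lemma} \label{monotone}
Let $p,q\in\R^2$ and $Q:=(T(q)-T(p))\cdot(q-p)$. Then
$$|T(q)-T(p)|^2\leqslant Q,\qquad|q-p|\leqslant(2+|q|)^3\big(Q+\sqrt Q\big).$$
\end{lemma}

\begin{proof}
We have $T(q)-T(p)=J(q-p)$, where $J:=\int_0^1DT(q+t(p-q))\,\rmd t$. By \eqref{ellipticity}, $0\leqslant J\leqslant I$, so $J^2\leqslant J$, which gives the first inequality. Keeping only those $t$ for which $t|q-p|\leqslant1$, we get from \eqref{ellipticity} that $Q\geqslant(2+|q|)^{-3}\min(|q-p|,|q-p|^2)$, which gives the second.
\end{proof}

\begin{lemma} \label{envelope}
Let $K$ be a non-empty compact subset of an immersed minimal surface $\cS$ in $\nil$, let $k>0$, and define $v\colon\R^2\to\R$ by
\begin{equation} \label{defv}
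v(x):=\min_{(y,z)\in K}\big(z+x\cdot Z(y)+k|x-y|^2\big).
\end{equation}
Then $v$ is locally Lipschitz. Let $\zeta\geqslant0$ be a compactly supported Lipschitz function such that, whenever $\zeta(x)>0$, the minimum in \eqref{defv} is attained in the interior of $K$ in $\cS$. Then
$$\int_{\R^2}T(Gv)\cdot D\zeta\geqslant0.$$
\end{lemma}

\begin{proof}
The function $v-k|x|^2$ is a minimum of affine functions, so it is concave. By Proposition \ref{semiconcave}, it suffices to prove that $\cM v(x_0)\leqslant0$ if $\zeta(x_0)>0$ and $v$ has a second order Taylor expansion at $x_0$.

Let $(y_0,z_0)$ be an interior point of $K$ realizing $v(x_0)$. The differential of the function being minimized vanishes on the tangent plane of $\cS$ at this point, and it equals $1$ on $\xi$. So $\xi$ is not tangent to $\cS$ there, and a neighborhood of the point in $K$ is the graph of a function $f$ with $\cM f=0$. Put $a:=x_0-y_0$. Taking $y=x-a$ in \eqref{defv} and using $y\cdot Z(y)=0$, we obtain
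$$v(x)\leqslant g(x):=f(x-a)+a\cdot Z(x-a)+k|a|^2$$
for $x$ near $x_0$, with equality at $x_0$. The graph of $g$ is the image of that of $f$ by a translation \eqref{translations}, so $\cM g=0$. At $x_0$ we have $Dv=Dg$ and $D^2v\leqslant D^2g$, and hence $\cM v\leqslant\cM g=0$.
\end{proof}

Now let $\cG$ be the graph of $u\colon\R^2\to\R$, with $\cM u=0$, and let $\cS$ be a properly immersed minimal surface on one side of $\cG$. Set
$$h(y,z):=z-u(y).$$
Applying $(x_1,x_2,z)\mapsto(-x_1,x_2,-z)$ if necessary and adding a constant to $u$, we arrange that $\inf_\cS h=0$. If this infimum is attained, then $\cS=\cG$ by the maximum principle. We suppose that it is not and look for a contradiction. By properness, there is $\varepsilon>0$ such that
\begin{equation} \label{gap}
h>3\varepsilon\quad\text{on }\cS\cap\{|y|\leqslant2\}.
\end{equation}
We write $B_r(b)$ for the open disk of center $b$ and radius $r$ in $\R^2$, and $B_r:=B_r(0)$.

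\begin{claim} \label{lowdisk}
There is a disk $B_r(b)$, with $0<r\leqslant1$, over each point of which lies a point of $\cS$ where $h<\varepsilon$.
\end{claim}

\begin{proof}
Take $(y_1,z_1)\in\cS$ with $h<\varepsilon$. By properness, $h+|y-y_1|^2$ attains its minimum on $\cS$. At a minimum point we have $h<\varepsilon$, and $\xi$ is not tangent to $\cS$ since the derivative of this function along $\xi$ is $1$. So the projection of $\cS$ to $\R^2$ is a local diffeomorphism there.
\end{proof}

The data $\varepsilon$, $r$, $b$ and $R_0:=|b|+1$ remain fixed. Given $R>R_0$, let $L$ be the maximum of $|Du|+|Z|$ on $\overline{B_{R+1}}$, and define $v$ by \eqref{defv} with
$$K:=\cS\cap\{|y|\leqslant R+1,\ h\leqslant3\varepsilon\},\qquad k:=3\varepsilon+\frac{L^2}{4\varepsilon}.$$
The set $K$ is compact by properness and non-empty by Claim \ref{lowdisk}. We consider the locally Lipschitz function
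$$\psi:=\max(u+2\varepsilon-v,\,0).$$

\begin{claim} \label{psi}
We have $\psi\geqslant\varepsilon$ on $B_r(b)$, $\psi=0$ on $B_1$, and $\psi\leqslant3\varepsilon$ on $B_R$. If $x\in B_R$ and $\psi(x)>0$, then the minimum in \eqref{defv} is attained in the interior of $K$.
\end{claim}

\begin{proof}
If $x\in B_r(b)$, the point over $x$ given by Claim \ref{lowdisk} belongs to $K$ and shows that $v(x)<u(x)+\varepsilon$. This is the first assertion.

Let $x\in B_R$ and let $(y,z)\in K$ realize $v(x)$. Since $x\cdot Z(y)=(x-y)\cdot Z(y)$,
\begin{align*}
v(x)-u(x)&\geqslant h(y,z)-L|x-y|+k|x-y|^2\\
&\geqslant h(y,z)-\varepsilon+3\varepsilon|x-y|^2.
\end{align*}
Thus $\psi(x)\leqslant3\varepsilon$. If $\psi(x)>0$, the left-hand side is less than $2\varepsilon$, so $h(y,z)<3\varepsilon$ and $|x-y|<1$. Then $(y,z)$ is interior to $K$. Moreover $|y|>2$ by \eqref{gap}, so $x\notin B_1$.
\end{proof}

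\begin{proof}[Proof of Theorem \ref{thm:nil}]
By Claim \ref{psi}, integrating along segments parallel to $b$,
\begin{equation} \label{lower}
\varepsilon\pi r^2\leqslant\int_{B_r}\big(\psi(x+b)-\psi(x)\big)\,\rmd x\leqslant|b|\int_{B_{R_0}}|D\psi|.
\end{equation}
We show that the right-hand side tends to $0$ as $R\to+\infty$.

Set $V:=T(Gu)-T(Gv)$ and $Q:=V\cdot D\psi$. Almost everywhere, $D\psi=Gu-Gv$ on $\{\psi>0\}$ and $D\psi=0$ on $\{\psi=0\}$. So Lemma \ref{monotone} and Claim \ref{psi} give, almost everywhere, $Q\geqslant0$ and
\begin{equation} \label{pointwise}
\psi|V|\leqslant3\varepsilon\sqrt Q\quad\text{on }B_R,\qquad
|D\psi|\leqslant\Lambda\big(Q+\sqrt Q\big)\quad\text{on }B_{R_0},
\end{equation}
where $\Lambda:=\sup_{B_{R_0}}(2+|Gu|)^3$ does not depend on $R$.

Let $\eta$ be equal to $1$ on $B_{R_0}$, to $0$ outside $B_R$, and to $\log(R/|x|)/\log(R/R_0)$ in between, so that $\int|D\eta|^2=2\pi/\log(R/R_0)$. By Claim \ref{psi}, Lemma \ref{envelope} applies to $\zeta=\eta^2\psi$. Since $\Div T(Gu)=0$, it yields $\int V\cdot D(\eta^2\psi)\leqslant0$. Therefore
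$$\int\eta^2Q\leqslant2\int\eta\psi|V||D\eta|
\leqslant6\varepsilon\left(\int\eta^2Q\right)^{1/2}\left(\int|D\eta|^2\right)^{1/2},$$
and so
$$\int_{B_{R_0}}Q\leqslant\frac{72\pi\varepsilon^2}{\log(R/R_0)}.$$
By \eqref{pointwise} and the Cauchy--Schwarz inequality, $\int_{B_{R_0}}|D\psi|\to0$ as $R\to+\infty$. This contradicts \eqref{lower}.
\end{proof}

\section{Appendix}

A concave function on $\R^2$ is locally Lipschitz and, by Alexandrov's theorem, has a second order Taylor expansion at almost every point \cite[Sections 6.3 and 6.4]{eg}. At a point where a function $v$ has such an expansion, we define $\cM v$ by the last expression in \eqref{mse}. The following argument is the one used for the $p$-Laplacian in \cite{jj}.

\begin{prop} \label{semiconcave}
Let $v\colon\R^2\to\R$ be such that $v-k|x|^2$ is concave for some $k>0$. Then $v$ is locally Lipschitz and $\cM v$ is defined almost everywhere. If $\zeta\geqslant0$ is a compactly supported Lipschitz function and $\cM v\leqslant0$ almost everywhere on $\{\zeta>0\}$, then $\int T(Gv)\cdot D\zeta\geqslant0$.
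\end{prop}

\begin{proof}
The first assertion follows from the facts just recalled. Let $v_\sigma:=v*\chi_\sigma$, where $\chi_\sigma\geqslant0$ is a standard mollifier supported in $\overline{B_\sigma}$. If $v=P+o(|x-x_0|^2)$ with $P$ a polynomial of degree at most $2$, then
$$\big((v-P)*D^j\chi_\sigma\big)(x_0)=o(\sigma^{2-j}),\qquad j=1,2.$$
Hence $Dv_\sigma\to Dv$ and $\cM v_\sigma\to\cM v$ almost everywhere as $\sigma\to0$. Moreover $D^2v_\sigma\leqslant2kI$, so $\cM v_\sigma\leqslant4k$ by \eqref{ellipticity}. Since $|T|\leqslant1$, dominated convergence and Fatou's lemma, applied to $\zeta(4k-\cM v_\sigma)$, give
\[
-\int T(Gv)\cdot D\zeta=\lim_{\sigma\to0}\int\zeta\,\cM v_\sigma\leqslant\int\zeta\,\cM v\leqslant0.\qedhere
\]
\end{proof}

\end{document}
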